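\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\tilde\delta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\DF}{DF}

\begin{document}

\title[Half-Strips and the Diederich-Forn{\ae}ss Index]{Analytic Half-Strips and the Diederich-Forn{\ae}ss Index of Hartogs Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32U10, 32T27}

\begin{abstract}
Abdulsahib and Harrington bounded the Diederich-Forn{\ae}ss index of a smooth Hartogs domain in $\C^2$ from above by means of a curvature along an annulus in the boundary. We give a short proof of their theorem, using the maximum principle on an explicit analytic half-strip in the domain. The argument applies to negative plurisubharmonic functions with no regularity. We also prove their lower bound without any hypothesis on the weakly pseudoconvex points. The index is exactly $\pi/(\pi+\Theta)$, where $\Theta$ is the supremum of the angles through which the normal turns across such annuli.
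\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain with smooth boundary. Write $\delta$ for the distance to $b\Omega$, and $\sd$ for the signed distance, which is negative in $\Omega$. A number $0<\tau<1$ is a Diederich-Forn{\ae}ss exponent if $-(-\rho)^\tau$ is plurisubharmonic on $\Omega$ for some smooth defining function $\rho$. The supremum of these exponents is the Diederich-Forn{\ae}ss index $\DF(\Omega)$. Diederich and Forn{\ae}ss proved that the index is always positive \cite{DF77b}, and that it is arbitrarily small on suitable worm domains \cite{DF77a}. One reason to compute it is that the Bergman projection preserves the Sobolev spaces of order $0\le s<\DF(\Omega)/2$ \cite{BC00}.

From now on $\Omega$ is a bounded pseudoconvex domain in $\C^2$ with smooth boundary which is Hartogs, that is, invariant under the rotations $(z,w)\mapsto(e^{it}z,w)$. By an \emph{annulus} we always mean a set
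\begin{equation}\label{eq:annulus}
M=\{(z,w_0):A\le|z|^2\le B\},\qquad 0<A<B,\quad w_0\in\C.
\end{equation}
Our main purpose is to give a simple proof of the following result.

\begin{thm}[Abdulsahib and Harrington {\cite[Theorem 1.1]{AH}}]\label{thm:main}
If $b\Omega$ contains the annulus \eqref{eq:annulus}, and $\left|\frac{\partial^2\sd}{\partial w\partial\bar z}\right|>\frac{C}{|z|}$ on $M$ for a constant $C>0$, then
\[
\DF(\Omega)\le\frac{\pi}{2C\log\frac BA+\pi}.
\]
\end{thm}

The proof in \cite{AH} follows the scheme of \cite{DF77a}, which is also presented in \cite{KP08}. One averages the defining function over rotations, expands the complex Hessian of $-(-\rho)^\tau$ as the point tends to $M$, linearizes the resulting determinant inequality, and shows that an ordinary differential inequality has no positive solution. The other route known to us starts from a description of the index by a differential inequality on the boundary. This is due to Liu \cite{Liu}, and was recast in terms of D'Angelo's form by Yum \cite{Yum} and by Adachi and Yum \cite{AY}. There the expansion of the Hessian is contained in the general theorem, and the differential inequality still has to be analyzed.

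Our proof has none of these steps. Along an annulus $M\subset b\Omega$ the inner unit normal is $(0,e^{i\theta})$, where $\theta$ is a smooth function of $\log|z|^2$. We call
\[
\Theta(M)=|\theta(\log B)-\theta(\log A)|
\]
the \emph{winding} of $M$. The hypothesis of Theorem \ref{thm:main} gives $\Theta(M)>2C\log\frac BA$, and we prove the following stronger statement.

\begin{thm}\label{thm:upper}
Let $M\subset b\Omega$ be an annulus, and let $u$ be a negative plurisubharmonic function on $\Omega$. If $-u\le K\delta^\tau$ near $M$ for some $K,\tau>0$, then $\tau\le\frac{\pi}{\pi+\Theta(M)}$.
\end{thm}

The idea is as follows. Near $w_0$, each slice $\{z=\text{const}\}$ of $\Omega$ looks like a half-plane, and these half-planes sweep out the angle $\pi+\Theta(M)$. A sector of any smaller opening lifts to a holomorphic curve in $\Omega$, which we parametrize by a half-strip. A negative subharmonic function on a sector of opening $2\beta$ cannot vanish at the vertex to order greater than $\pi/(2\beta)$. The complete proof occupies Sections \ref{sec:distance} and \ref{sec:upper}. It uses only Oka's lemma and the maximum principle.

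Some of the ingredients are old. That $\theta$ is harmonic goes back to Bedford and Forn{\ae}ss \cite{BF78}; we include a proof. Logarithmic coordinates and a strip of width $\pi+\Theta(M)$ appear in the work of Kiselman \cite{Kis91} and Barrett \cite{Bar92} on the Bergman projection of worm domains. The comparison on a half-strip is a classical argument of Phragm\'en-Lindel\"of type. We have not found these ingredients used in this way to bound the index.

Abdulsahib and Harrington complement Theorem \ref{thm:main} with a lower bound, under a regularity hypothesis on the weakly pseudoconvex points. In Section \ref{sec:lower} we show that no such hypothesis is needed. Let $\Theta(\Omega)$ be the supremum of $\Theta(M)$ over all annuli $M\subset b\Omega$, with $\Theta(\Omega)=0$ if there are none.

\begin{thm}\label{thm:exact}
$\DF(\Omega)=\dfrac{\pi}{\pi+\Theta(\Omega)}$.
\end{thm}

For the worm domain, whose weakly pseudoconvex points form the annulus $\{1\le|z|\le r,\ w=0\}$, the function $\theta$ is $\log|z|^2$ up to a constant. So we recover Liu's value $\pi/(\pi+\log r^2)$ \cite{Liu}. The next corollary contains the lower bound \cite[Theorem 1.3]{AH}.

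\begin{cor}\label{cor:lower}
Suppose that each connected component $E$ of the set $\{p\in b\Omega:\sd_z(p)=\sd_{z\bar z}(p)=0\}$ is of one of two kinds:
\begin{enumerate}
\item $(tz,w)\in E$ whenever $(z,w)\in E$ and $0\le t\le1$;
\item $A_E\le|z|^2\le B_E$ and $|\sd_{w\bar z}|\le C_E/|z|$ on $E$, for positive constants $A_E$, $B_E$, $C_E$.
\end{enumerate}
Then $\DF(\Omega)\ge\inf_E\pi/(2C_E\log\frac{B_E}{A_E}+\pi)$. The infimum is over the components of the second kind, and is taken to be $1$ if there are none.
\end{cor}

Harrington \cite{Har19} defines a weak index by allowing any plurisubharmonic function comparable to $-\delta^\tau$, $0<\tau<1$. He leaves open whether it can exceed the usual index, and singles out the worm domain. Theorems \ref{thm:upper} and \ref{thm:exact} together show that the two indices agree on all the domains considered here, the worm included.

\section{Preliminaries}

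\subsection{Notation and Standard Facts}

Subscripts $z,\bar z,w,\bar w$ denote derivatives. We use Oka's lemma in the form: $-\log\delta$ is plurisubharmonic on a pseudoconvex domain \cite[Section 2.6]{Hor}. The function $\sd$ is smooth near $b\Omega$ \cite{KP81}, its gradient has length one there, and it is invariant under rotations in $z$.

Boundedness of $\Omega$ plays no role before Section \ref{sec:lower}. Also, a domain that has a Diederich-Forn{\ae}ss exponent is pseudoconvex. So our standing assumptions do not restrict Theorem \ref{thm:main}.

\subsection{The Distance Function Near an Annulus}\label{sec:distance}

Let $M\subset b\Omega$ be the annulus \eqref{eq:annulus}. Translate so that $w_0=0$, and put $I=[\log A,\log B]$. The $z$-direction is tangent to $b\Omega$ along $M$. By symmetry, the inner unit normal at $(z,0)$ is therefore $(0,e^{i\theta(\log|z|^2)})$ for a smooth function $\theta:I\to\R$. Taylor's formula in $w$ gives
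\begin{equation}\label{eq:taylor}
-\sd(z,w)=\re\bigl(we^{-i\theta(\log|z|^2)}\bigr)+O(|w|^2),\qquad A\le|z|^2\le B.
\end{equation}
In particular $\sd_w=-\frac12e^{-i\theta(\log|z|^2)}$ on $M$, and so
\begin{equation}\label{eq:curvature}
2|z|\,|\sd_{w\bar z}|=|\theta'(\log|z|^2)|\quad\text{on }M.
\end{equation}

For real $a$ and $b$, consider the holomorphic curve
\[
\gamma(\zeta)=\bigl(e^{(a\zeta+b)/2},\,e^{i\zeta}\bigr),\qquad\zeta=x+iy.
\]
On it, $\log|z|^2=ax+b$ and $w=e^{-y}e^{ix}$. Hence \eqref{eq:taylor} becomes
\begin{equation}\label{eq:curve}
-\sd(\gamma(x+iy))=e^{-y}\bigl(\cos f(x)+O(e^{-y})\bigr),\qquad f(x)=x-\theta(ax+b),
\end{equation}
as $y\to+\infty$, uniformly for $ax+b\in I$.

\begin{lem}\label{lem:affine}
The function $\theta$ is affine. Consequently, $2|z||\sd_{w\bar z}|$ is equal on $M$ to the constant $\Theta(M)/\log\frac BA$.
\end{lem}

\begin{proof}
Let $s$ be an interior point of $I$ with $\theta'(s)\ne0$. Put $a=1/\theta'(s)$, $x_0=\theta(s)\pm\frac\pi4$ and $b=s-ax_0$. Then $f(x_0)=\pm\frac\pi4$ and $f'(x_0)=0$.

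By \eqref{eq:curve} and Oka's lemma, $-\log\delta(\gamma(\zeta))-y$ is subharmonic for $x$ near $x_0$ and $y$ large. It converges uniformly to $-\log\cos f(x)$ as $y\to+\infty$. This limit is a uniform limit of vertical translates of a subharmonic function, so it is subharmonic, that is, convex in $x$. Therefore
\[
0\le(-\log\cos f)''(x_0)=f''(x_0)\tan f(x_0)=\mp a^2\theta''(s).
\]
Both signs are allowed, so $\theta''(s)=0$. Thus $\theta'\theta''=0$ on $I$, and $\theta'$ is constant. The second assertion follows from \eqref{eq:curvature}.
\end{proof}

\section{Proof of the Main Results}

\subsection{The Upper Bound}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Write $\Theta=\Theta(M)$. By Lemma \ref{lem:affine}, after a rotation in $w$ we may assume that $\theta$ maps $I$ affinely onto $[-\frac\Theta2,\frac\Theta2]$. Fix $\beta$ with $\Theta<2\beta<\pi+\Theta$, and choose $a$ and $b$ so that
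\[
ax+b\in I\quad\text{and}\quad\theta(ax+b)=\frac{\Theta}{2\beta}\,x\qquad\text{for }|x|\le\beta.
\]
For these $x$ we have $|f(x)|\le\beta-\frac\Theta2<\frac\pi2$. By \eqref{eq:curve}, if $T$ is large then $\gamma$ maps the closed half-strip
\[
S=\{x+iy:|x|\le\beta,\ y\ge T\}
\]
into $\Omega$. So $u\circ\gamma$ is subharmonic and negative near $S$. By upper semicontinuity, it is at most some $-\eps<0$ on the bottom edge of $S$.

Put $\lambda=\pi/(2\beta)$. The subharmonic function
\[
u(\gamma(x+iy))+\eps e^{-\lambda(y-T)}\cos\lambda x
\]
is nonpositive on the three edges of $S$, and its upper limit as $y\to+\infty$ is nonpositive. By the maximum principle it is nonpositive on $S$. The point $\gamma(iy)$ lies within $e^{-y}$ of $M$, so for all large $y$
\[
\eps e^{-\lambda(y-T)}\le-u(\gamma(iy))\le Ke^{-\tau y}.
\]
Hence $\tau\le\lambda=\pi/(2\beta)$. Now let $2\beta$ increase to $\pi+\Theta$.
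\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:affine}, the hypothesis gives $\Theta(M)>2C\log\frac BA$. If $\tau$ is an exponent with defining function $\rho$, then $-\rho=O(\delta)$ near $M$. Apply Theorem \ref{thm:upper} to $u=-(-\rho)^\tau$.
\end{proof}

\subsection{The Lower Bound}\label{sec:lower}

Nothing in this section is needed for Theorem \ref{thm:main}. Fix $0<\tau<\pi/(\pi+\Theta(\Omega))$ and put $\kappa=\tau/(1-\tau)$, so that $\kappa\,\Theta(\Omega)<\pi$. We construct one plurisubharmonic function near the compact set
\[
Z=\{p\in b\Omega:\sd_z(p)=0\},
\]
and another near $b\Omega\setminus Z$, and take a regularized maximum. By symmetry, $z\sd_z$ is real and $Z$ contains every boundary point with $z=0$.

The cosine weight in Lemma \ref{lem:weight} and the form of the function in Lemma \ref{lem:near} are those of \cite{AH}; compare \cite{Liu}. Lemma \ref{lem:near} is a case of the sufficiency half of Liu's criterion. We prove it from Oka's lemma, a device that goes back to \cite{DF77b}. Lemma \ref{lem:away} is a variant of \cite[Lemma 3.2]{AH}; see also \cite{BS92}. The regularity hypothesis of \cite{AH} is avoided by using cutoff functions of $w$ alone, and by the blow-up in Lemma \ref{lem:away}.

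\begin{lem}\label{lem:weight}
There is a smooth function $G>0$ near $Z$, invariant under rotations in $z$, such that
\[
PG:=G_{z\bar z}+4\kappa^2|\sd_{z\bar w}|^2G<0\quad\text{on }Z.
\]
\end{lem}

\begin{proof}
Fix $p=(z_0,w_0)\in Z$. Let $[A,B]$ be the component containing $|z_0|^2$ of the compact set $F=\{t\ge0:(\sqrt t,w_0)\in Z\}$. We first find a radial function $g(z)$ with $g>0$ and $Pg<0$ on $Y=\{A\le|z|^2\le B\}\times\{w_0\}$.

Suppose $A>0$. Then $2|z||\sd_{z\bar w}|$ is a constant $k$ on $Y$, with $k\log\frac BA\le\Theta(\Omega)$. This follows from Lemma \ref{lem:affine} if $A<B$, and from symmetry if $A=B$. Choose $\mu>\kappa k$ with $\mu\log\frac BA<\pi$, and set
\[
g(z)=\cos\Bigl(\mu\log\frac{|z|^2}{\sqrt{AB}}\Bigr).
\]
Then $g>0$ and $Pg=(\kappa^2k^2-\mu^2)g/|z|^2<0$ on $Y$.

Suppose $A=0$. Then $\sd_{z\bar w}$ vanishes at $(0,w_0)$ by symmetry. It vanishes on the rest of $Y$ because $|z||\sd_{z\bar w}|$ is constant there, by Lemma \ref{lem:affine}, and tends to $0$ with $z$. So $g=B+1-|z|^2$ will do.

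Since $[A,B]$ is a component of $F$, there are real numbers $A'<A$ and $B'>B$ outside $F$ and as close to $A$ and $B$ as we like. Choose them, and then a small disk $D$ about $w_0$, so that $g>0$ and $Pg<0$ on $\{A'\le|z|^2\le B'\}\times D$, and so that $Z$ has no point with $w\in D$ and $|z|^2\in\{A',B'\}$. Take $0\le\psi\in C_c^\infty(D)$ with $\psi(w_0)>0$. Define $G_p=\psi(w)g(z)$ where $A'<|z|^2<B'$, and $G_p=0$ elsewhere. This function is smooth near $Z$.

As $P$ involves no derivatives in $w$, we have $G_p\ge0$ and $PG_p\le0$ on $Z$, and both inequalities are strict near $p$. By compactness, we may take for $G$ a finite sum of the functions $G_p$.
\end{proof}

\begin{lem}\label{lem:near}
There is a neighborhood $U$ of $Z$ such that $u=-G^{1-\tau}\delta^\tau$ is plurisubharmonic on $U\cap\Omega$.
\end{lem}

\begin{proof}
Write $H_v(V,W)$ for the complex Hessian of $v$, and $H_v(V)=H_v(V,V)$. Near $Z$ we have $\sd_w\ne0$, so we may set
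\[
L=\frac{\partial}{\partial z}-\frac{\sd_z}{\sd_w}\frac{\partial}{\partial w},\qquad N=\frac1{\sd_w}\frac{\partial}{\partial w},\qquad\alpha=H_{\sd}(L,N).
\]
At points of $\Omega$ near $Z$, write an arbitrary $(1,0)$ vector as $V=\xi L+\eta\delta N$. Then $V(-\log\delta)=\eta$, and
\[
H_{-\log\delta}(V)=\delta^{-1}H_{\sd}(V)+|\eta|^2=|\eta+\alpha\xi|^2+\bigl(\delta^{-1}H_{\sd}(L)-|\alpha|^2\bigr)|\xi|^2+O(\delta)|\eta|^2.
\]
The left side is nonnegative by Oka's lemma. Taking $(\xi,\eta)=(1,-\alpha)$ shows that the coefficient $\delta^{-1}H_{\sd}(L)-|\alpha|^2$ is at least $-O(\delta)$. Hence, with $\varphi=\log G$,
\begin{align*}
\frac{H_u(V)}{-u}&=\tau H_{-\log\delta}(V)-(1-\tau)H_\varphi(V)-|\tau\eta-(1-\tau)V\varphi|^2\\
&\ge Q(\xi,\eta)-O(\delta)(|\xi|^2+|\eta|^2),
\end{align*}
where
\[
Q(\xi,\eta)=\tau|\eta+\alpha\xi|^2-(1-\tau)H_\varphi(L)|\xi|^2-|\tau\eta-(1-\tau)\xi L\varphi|^2.
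\]
The coefficients of $Q$ are continuous near $Z$, so it suffices to show that $Q$ is positive definite on $Z$. Completing the square, with $c=\kappa\alpha+L\varphi$, gives
\[
Q(\xi,\eta)=\tau(1-\tau)|\eta+(\alpha+c)\xi|^2-(1-\tau)\bigl(H_\varphi(L)+|c|^2\bigr)|\xi|^2.
\]

On $Z$ we have $L=\partial/\partial z$ and $\alpha=4\sd_w\sd_{z\bar w}$, so $|\alpha|=2|\sd_{z\bar w}|$. The function $|\sd_w|^2=\frac14-|\sd_z|^2$ attains its maximum on $Z$. Since $z\sd_z$ is real, it follows that on $Z$
\[
0=z\frac{\partial}{\partial z}|\sd_w|^2=2\re(z\sd_w\sd_{z\bar w})=\tfrac12\re(z\alpha).
\]
On the other hand, $z\varphi_z$ is real, and $\varphi_z=0$ where $z=0$. Thus $|c|^2=\kappa^2|\alpha|^2+|\varphi_z|^2$ on $Z$, and
\[
H_\varphi(L)+|c|^2=\varphi_{z\bar z}+|\varphi_z|^2+\kappa^2|\alpha|^2=PG/G<0.\qedhere
\]
\end{proof}

Away from $Z$ we measure the distance to the boundary in the variable $\log|z|^2$. For $(z,w)\in\Omega$ let
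\[
d(z,w)=\inf\{|s|:s\in\R,\ (e^{s/2}z,w)\notin\Omega\}\in(0,\infty].
\]

\begin{lem}\label{lem:away}
Near each point of $b\Omega\setminus Z$, the function $-d^\tau$ is plurisubharmonic in $\Omega$, and $d/\delta$ extends smoothly and positively across $b\Omega$. Moreover, $d(q)/\delta(q)\to\infty$ as $q\in\Omega$ tends to $Z$.
\end{lem}

\begin{proof}
At a point of $b\Omega\setminus Z$ we have $z\sd_z\ne0$. By the implicit function theorem, $\Omega$ has a local defining function $r=\pm(\log|z|^2-v(w))$ with $v$ smooth. Near that point $d=-r$ in $\Omega$, which proves the assertion about extension. The only entry of the complex Hessian of $r$ that can be nonzero is $\mp v_{w\bar w}$. Nonzero complex tangent vectors have nonzero $w$-component, so pseudoconvexity makes this entry nonnegative. Hence $r$ is plurisubharmonic, and so is $-(-r)^\tau$.

For the last assertion, fix $R>0$ and let $q=(z,w)$. If $|s|\le R\delta(q)$, then
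\[
\sd(e^{s/2}z,w)=-\delta(q)+sz\sd_z(q)+O(s^2).
\]
This is negative once $q$ is close enough to $Z$, and then $d(q)\ge R\delta(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Theorem \ref{thm:upper} gives $\DF(\Omega)\le\pi/(\pi+\Theta(\Omega))$. It remains to show that the number $\tau$ fixed above is an exponent.

Let $\chi$ be a smooth, concave, nondecreasing function on $(0,\infty)$ with $\chi(t)=t$ for $t\le\frac12$ and $\chi(t)=1$ for $t\ge2$. The regularized minimum $m(t_1,t_2)=t_1\chi(t_2/t_1)$ is smooth, concave, homogeneous of degree one, and nondecreasing in each variable. So $-m(h_1,h_2)$ is plurisubharmonic wherever $-h_1$ and $-h_2$ are negative and plurisubharmonic. We set $m(t_1,\infty)=t_1$.

Choose an open set $U'$ with $Z\subset U'\Subset U$, and put $h_1=G^{1-\tau}\delta^\tau$ and $h_2=\eps d^\tau$. The compact set $b\Omega\cap bU'$ misses $Z$. By Lemma \ref{lem:away}, we can fix $\eps>0$ so small that $h_2<\frac12h_1$ near this set. At points of $\Omega$ close to $b\Omega$, define
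\[
h=m(h_1,h_2)\ \text{ in }U',\qquad h=h_2\ \text{ outside }U'.
\]
The two formulas agree near $b\Omega\cap bU'$, and $h=h_1$ near $Z$ because $h_2/h_1\to\infty$ there. By Lemmas \ref{lem:near} and \ref{lem:away} and compactness, there is $\delta_0>0$ such that on $\Omega\cap\{\delta<2\delta_0\}$ the function $-h$ is plurisubharmonic and $h/\delta^\tau$ is smooth and positive up to $b\Omega$.

Finally, choose $c_0>0$ with $h>2c_0$ on $\Omega\cap\{\delta=\delta_0\}$. Let $\hat h=m(c_0,h)$ where $\delta\le\delta_0$, and $\hat h=c_0$ on the rest of $\Omega$. Then $-\hat h$ is smooth, negative and plurisubharmonic on $\Omega$, and $\hat h=h$ near $b\Omega$. Thus $\rho=-\hat h^{1/\tau}$ extends to a smooth defining function with $-(-\rho)^\tau=-\hat h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lower}]
On an annulus $M\subset b\Omega$ we have $\sd_z=\sd_{z\bar z}=0$, so $M$ lies in a single component $E$. If $E$ is of the first kind, then $M$ extends to a disk in $b\Omega$ centered at $z=0$. Applying Lemma \ref{lem:affine} and letting $z\to0$, we get $\Theta(M)=0$. If $E$ is of the second kind, the same lemma gives $\Theta(M)\le2C_E\log(B_E/A_E)$. Now apply Theorem \ref{thm:exact}.
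\end{proof}

\end{document}
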